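# A Short Proof of Cycle Cancellation for Submodular Fractional Allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider fractional allocations of $m$ goods among $n$ agents with monotone submodular valuations. Chekuri, Kulkarni, Mehta and Vondrák proved that the support graph of such an allocation can be made acyclic without lowering any agent's value under the multilinear extension. We give a short, self-contained proof. Each agent on a cycle has a whole line of bundles that are at least as good as her own, and one linear-algebra observation lets all of them move along these lines at once.

The argument also covers non-monotone valuations, provided that goods may be left partly unallocated. An example with two agents and two goods shows that this proviso is necessary.

## 1 Introduction

Many allocation algorithms first compute a fractional solution and then round it. Rounding is easy when the support of the solution is a forest, so it is useful to remove cycles at no cost to any agent. This note simplifies that step for submodular valuations.

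Let $\mathcal N$ be a set of $n$ agents and $\mathcal M$ a set of $m$ goods. Agent $i$ has a valuation $v_i:2^{\mathcal M}\to\mathbb R$. A set function $f$ is *submodular* if
$$f(S+g)+f(S+h)\ \ge\ f(S)+f(S+g+h)$$
for every set $S$ and all distinct $g,h\notin S$. It is *monotone* if $f(S)\le f(T)$ whenever $S\subseteq T$.

A *fractional allocation* is a vector $\mathbf x\in\mathbb R_{\ge0}^{\mathcal N\times\mathcal M}$ with $\sum_i x_{ij}=1$ for every good $j$. A *partial allocation* only needs to satisfy $\sum_i x_{ij}\le 1$. In both cases $\mathbf x_i\in[0,1]^{\mathcal M}$ is the bundle of agent $i$, and the bipartite *allocation graph* $G_{\mathbf x}$ joins $i$ to $j$ when $x_{ij}>0$. Fractional bundles are valued as follows.

**Definition 1 (Multilinear extension).** The multilinear extension of $f:2^{\mathcal M}\to\mathbb R$ is the polynomial
$$F(\mathbf z)=\sum_{S\subseteq\mathcal M}f(S)\prod_{j\in S}z_j\prod_{j\notin S}(1-z_j).$$

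We write $V_i$ for the multilinear extension of $v_i$. Our goal is the main theorem of [3], stated here with that paper's standing assumption of monotonicity.

**Theorem 1 ([3, Theorem 1]).** *Let the valuations be monotone and submodular. For every fractional allocation $\mathbf x$ there is a fractional allocation $\mathbf x'$ such that (i) $G_{\mathbf x'}$ is an acyclic subgraph of $G_{\mathbf x}$, and (ii) $V_i(\mathbf x'_i)\ge V_i(\mathbf x_i)$ for every agent $i$.*

In [3] this theorem is applied to max-min allocation, Nash social welfare and maximin shares.

### 1.1 Comparison with Earlier Proofs

**Related work.** For additive valuations, cycle cancellation goes back to Lenstra, Shmoys and Tardos [5] and Shmoys and Tardos [7]. A price-based version for separable piecewise-linear concave valuations appears in [4].

Convexity along exchange directions is the basis of pipage rounding [1], which was applied to the multilinear extension in [2]. Li, Xu, Yang and Zhang [6] and, independently, [3] observed that this convexity holds at arbitrary exchange rates. Lemma 1 below is the standard fact behind these observations, and we include its proof. Taking a solution of minimal support and perturbing it is the classical argument for basic feasible solutions.

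The only earlier proof of Theorem 1 that we know is the one in [3]. It has one unknown for each *good* on a cycle, namely the amount passed between the two adjacent agents. Supplies are then preserved automatically, and the work lies in protecting the agents. After treating vanishing derivatives separately, that proof solves a recurrence around the cycle and obtains a product of ratios of derivatives. It then chooses an orientation that satisfies the last agent. Its convexity lemma also requires consecutive transfers to have the same sign.

**Our contributions.** We use one unknown for each *agent*, and we allow goods to be left over until the very end. Every choice of the unknowns, with any signs, is then harmless to all agents. It remains only to respect the supplies, and for this it suffices that a cycle has as many agents as goods. The recurrence, the product of ratios, the orientation and the sign condition all disappear. An edge with vanishing derivative is simply deleted.

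The proof also isolates the role of monotonicity, which is needed only to hand out the leftovers. Section 3 shows that this step can fail without it.

## 2 Cycle-Cancellation via Partial Allocations

In this section we prove the following statement and deduce Theorem 1 from it.

**Theorem 2.** *Let the valuations be submodular, not necessarily monotone. For every partial allocation $\mathbf x$ there is a partial allocation $\mathbf y$ such that (i) $G_{\mathbf y}$ is an acyclic subgraph of $G_{\mathbf x}$, and (ii) $V_i(\mathbf y_i)\ge V_i(\mathbf x_i)$ for every agent $i$.*

We first record how a multilinear extension depends on two of its coordinates. Let $\mathbf e_g$ be the unit vector of good $g$.

**Lemma 1.** *Let $f$ be submodular with multilinear extension $F$, let $\mathbf z\in[0,1]^{\mathcal M}$, and let $g\ne h$ be goods. There are real numbers $p,q$ and $c\ge0$ such that, for all real $s,t$,*
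$$F(\mathbf z+s\,\mathbf e_g+t\,\mathbf e_h)=F(\mathbf z)+ps+qt-c\,st.\tag{1}$$

*Proof.* Since $F$ has degree at most one in each variable, it has an expansion of this form, where $p$ and $q$ are its partial derivatives at $\mathbf z$. By Definition 1, the coefficient of $st$ is
$$\mathbb E\,[\,f(R+g+h)-f(R+g)-f(R+h)+f(R)\,],$$
where $R\subseteq\mathcal M\setminus\{g,h\}$ contains each $j$ independently with probability $z_j$. This is at most $0$ by submodularity. ∎

*Proof of Theorem 2.* Among the partial allocations $\mathbf y$ that satisfy (ii) and have $G_{\mathbf y}\subseteq G_{\mathbf x}$, choose one with the fewest edges. There is such a choice, because $\mathbf x$ is a candidate. Suppose that $G_{\mathbf y}$ contains a cycle, with $\ell$ agents and $\ell$ goods.

Let $i$ be an agent on the cycle, and apply Lemma 1 to $V_i$ at $\mathbf y_i$, with $g,h$ her two neighbors on the cycle. We have $p>0$, since otherwise setting $y_{ig}$ to $0$ would delete an edge at no loss. Likewise $q>0$. Put $\mathbf d_i=q\,\mathbf e_g-p\,\mathbf e_h$. By (1),
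$$V_i(\mathbf y_i+\tau\,\mathbf d_i)=V_i(\mathbf y_i)+c\,pq\,\tau^2\ \ge\ V_i(\mathbf y_i)\qquad\text{for every real }\tau.\tag{2}$$

The $\ell$ vectors $\mathbf d_i$ lie in the $\ell$-dimensional coordinate space of the goods on the cycle. They are either linearly dependent or span that space. In either case there are reals $\tau_i$, not all zero, such that
$$\sum_i\tau_i\,\mathbf d_i\le\mathbf 0\qquad\text{in every coordinate.}\tag{3}$$
Indeed, the sum can be made $\mathbf 0$ in the first case and $(-1,\dots,-1)$ in the second.

Now replace $\mathbf y_i$ by $\mathbf y_i+\lambda\tau_i\mathbf d_i$ for every agent on the cycle, and raise $\lambda$ from $0$. Only the entries on cycle edges change. At least one of them decreases, because each $\mathbf d_i$ has entries of both signs. Stop when the first one reaches $0$. The result is nonnegative, so by (3) it is a partial allocation, and by (2) it satisfies (ii). Its graph is a proper subgraph of $G_{\mathbf y}$, which contradicts the choice of $\mathbf y$. ∎

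*Proof of Theorem 1.* Take $\mathbf y$ from Theorem 2. Give the unallocated part of each good to one of its neighbors in $G_{\mathbf y}$. If the good has none, give all of it to one of its neighbors in $G_{\mathbf x}$, which makes it a leaf. This creates no cycle. It also lowers no value, since the partial derivatives of $V_i$ are expected marginal values of the monotone function $v_i$. ∎

*Notes on computation.* The proof is an algorithm that deletes an edge in each step. It tolerates sampling error, so it also yields the computational version of the theorem [3, Theorem 2].

**Theorem 3.** *Let the valuations be monotone and submodular, with $v_i(\emptyset)=0$, and given by rational value oracles. Let $\mathbf x$ be a rational fractional allocation, let $0<\epsilon<1$, and put $\alpha_i=\max\{v_i(\{j\}):x_{ij}>0\}$, with $\max\emptyset=0$. A randomized algorithm, running in time polynomial in the input size and $1/\epsilon$, finds a fractional allocation $\mathbf x'$ whose graph is an acyclic subgraph of $G_{\mathbf x}$. With probability at least $1-\epsilon$, it satisfies $V_i(\mathbf x_i')\ge V_i(\mathbf x_i)-\epsilon\alpha_i$ for all $i$.*

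*Proof.* Let $\eta=\epsilon/(3mn)$, and let $K$ be the least power of two with $K\ge m/\eta$. Start from $\mathbf y=\mathbf x$ and repeat the following round.

1. Round each entry down to a multiple of $1/K$, which keeps all bit lengths polynomial. If $G_{\mathbf y}$ is acyclic, hand out the leftovers as above and stop.
2. Pick a cycle. For each agent on it, estimate $p,q$ by averages $\hat p,\hat q\ge0$ of sampled marginal values.
3. If some estimate is $0$, delete the corresponding edge. Otherwise make the move from the proof of Theorem 2, using $\mathbf d_i=\hat q\,\mathbf e_g-\hat p\,\mathbf e_h$.

Every round but the last deletes an edge of a cycle, so there are at most $mn$ rounds and $2mn^2$ estimates. When $x_{ij}>0$, every marginal value of $j$ for agent $i$ lies in $[0,\alpha_i]$. Hence Step 1 costs her at most $m\alpha_i/K\le\eta\alpha_i$.

By Hoeffding's inequality and a union bound, $O(\eta^{-2}\log(2mn/\epsilon))$ samples per estimate make all estimates accurate to within the respective $\eta\alpha_i$, with probability at least $1-\epsilon$. In both cases of Step 3, an agent's change $(s,t)$ satisfies $\hat ps+\hat qt=0$, $st\le0$ and $|s|,|t|\le1$. By (1) she loses at most $2\eta\alpha_i$. Her total loss is therefore at most $3mn\eta\alpha_i=\epsilon\alpha_i$. ∎

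## 3 Non-Monotone Valuations

A remark in [3, Section 2] asserts that Theorem 1 extends to non-monotone submodular functions. Theorem 2 proves this when goods may be left partly unallocated. If every good must be fully allocated, as the definition in [3] requires, the extension is false.

**Claim 1.** *Theorem 1 fails without monotonicity, even for two goods and two agents with the same nonnegative, normalized submodular valuation.*

*Proof.* Let $\mathcal M=\{a,b\}$. Let $v(\{a\})=1$, and let $v(S)=0$ for the other three sets. This function is submodular, and $V(\mathbf z)=z_a(1-z_b)$.

If the first agent receives $(s,t)$, then the second receives $(1-s,1-t)$. Their values are $s(1-t)$ and $(1-s)t$, and both equal $1/4$ at $s=t=1/2$. At every other point of $[0,1]^2$ the product of the values is $s(1-s)\,t(1-t)<1/16$, so some agent gets less than $1/4$. Thus every change to the equal split hurts someone, and the graph of the equal split is a $4$-cycle. ∎

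**Remark 1.** In this example each agent's two partial derivatives have opposite signs. The recurrence in [3] then produces transfers of opposite signs, to which [3, Lemma 2] does not apply. The applications in [3] all use monotone valuations and are unaffected.
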